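\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{The order problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ta}{\tilde a}
\newcommand{\tb}{\tilde b}
\newcommand{\tc}{\tilde c}
\newcommand{\td}{\tilde d}
\newcommand{\ff}{\mathbf{f}}
\DeclareMathOperator{\ct}{ct}
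\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[Askey-Wilson type functions: the lowest order]
{Askey-Wilson type functions, and their $q$-difference equations of lowest order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haine and Iliev proved that certain Askey-Wilson difference operators remain
bispectral after bound states of arbitrary weights are added at suitable
points. They left open the lowest order of the $q$-difference equation in the
spectral variable. We determine all such equations, for any number of bound
states and without restriction on the weights. Their eigenvalues are the
polynomials which satisfy a residue condition, and their orders are given by
a gap theorem. This yields an explicit upper bound for the lowest order,
which is attained generically, as well as lower bounds which are uniform in
the weights. We also exhibit weights for which the order drops.
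\end{abstract}

\subjclass[2020]{33D45, 39A13, 39A70, 37K10}
\maketitle

\section{Introduction}

A family of orthogonal polynomials may be diagonalized by a differential
operator of high order and by none of order two. H.L. Krall \cite{Kr} took up
such families in 1938, after Bochner \cite{Bo} had settled the second-order
case. With the work of Duistermaat and Gr\"unbaum \cite{DG} the subject became
a part of the bispectral problem, and Darboux transformations of the Laguerre
and Jacobi recurrences supplied examples of arbitrarily high order
\cite{GHH}, \cite{GY}. Castillo and Shapiro \cite{CS} have recently shown
that such transformations account for all the nonclassical orthogonal families.

Haine and Iliev \cite{HI} carried the construction to the level of the
Askey-Wilson polynomials \cite{AW}. Take the doubly infinite Askey-Wilson
matrix with
\begin{equation}\label{1.1}
d=\pm q^{l/2},\qquad a=dq^{\alpha},\qquad l,\alpha\in\{1,2,\dots\},
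\end{equation}
and let $\hat L$ be obtained from it by $m$ Darboux transformations, which add
bound states of arbitrary weights at the points
\begin{equation}\label{1.2}
x_j=dq^{k_j}+(dq^{k_j})^{-1},\qquad 0\le k_1<\dots<k_m\le\alpha-1 .
\end{equation}
Their main theorem \cite[Theorem 6.2]{HI} says that a two-dimensional space of
solutions of $\hat L\hat\Psi=(z+z^{-1})\hat\Psi$ satisfies an equation
\begin{equation}\label{1.3}
\sum_{i=i_0}^{i_1}D_i(z)\hat\Psi(n,q^iz)=\Theta(n)\hat\Psi(n,z)
\end{equation}
of some positive order $i_1-i_0$. A corollary treats bound states on both sides
of the continuous spectrum. In the simplest example their proof gives order
$12$, while a separate computation gives order $4$. They point out in
\cite[Section 7.2]{HI} that the lowest order is unknown in general. Iliev
\cite{I} later recalled the question in essentially the following form.

\begin{problem}
To find all the equations \eqref{1.3} satisfied by a family of eigenfunctions
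of $\hat L$, and in particular the lowest possible order.
\end{problem}

The closest earlier result is \cite[Theorem 3.1]{I}. For a large class of
extensions of the Askey-Wilson polynomials, it constructs a commutative
algebra of $q$-difference operators. The first differences of their
eigenvalues are divisible by a Casorati determinant. For generic weights and
the determinant used below, these operators have order at least
$2\sum_j(l+\alpha+k_j-1)$. For the multi-indexed Askey-Wilson polynomials,
which carry no free weights, Odake \cite{O1}, \cite[Appendix B]{O2} obtained
recurrence relations from divisibility by a reduced determinant, and discussed
the necessity of this condition under a coprimality assumption.

We solve the order problem for all parameters and weights allowed in
\cite[Section 6]{HI}. The main result is Theorem \ref{th5.1}. It determines the
set of orders exactly, and in the situation \eqref{1.1}, \eqref{1.2} it has the
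following consequences for the lowest order $2N$. Put
\begin{equation}\label{1.4}
N_0=1+\sum_{j=1}^m(l+\alpha+k_j-j).
\end{equation}
Then $N\le N_0$ always, which improves on the bound from \cite{I} when $m\ge3$.
For generic $b,c$ and generic weights $N=N_0$, so that \eqref{1.4} is optimal.
For all $b,c$ and all nonzero finite weights, $N\ge N_0-5m^2\alpha$. Finally,
$N\ge l+\alpha+k_m$ if each weight avoids three values and $b,c$ avoid an
explicit finite set.

Section 2 determines the operators in $n$ which can be traded for a
$q$-difference operator in $z$ on the Askey-Wilson functions. They form the
Fourier algebra, in the terminology of Casper and Yakimov \cite{CY}, and we
show that it is the algebra $\cB$ used in \cite{HI}. This makes it possible to
reverse the method of bispectral Darboux transformations \cite{BHY}.

Section 3 introduces the reduced Casorati determinant $\tau$ and a summation
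formula. The formula is a version of a lemma of Reach \cite{R}, which was
brought to this subject by Iliev \cite{I}. Operators of the same shape occur
in the $\mathcal D$-operator method of Dur\'an and de la Iglesia \cite{Du},
\cite{DI}.

Section 4 contains the key step, Theorem \ref{th4.1}. The eigenvalues in
\eqref{1.3} are exactly the polynomials whose first difference is orthogonal,
for a residue pairing, to all the logarithmic derivatives of $\tau$ along
$\cB$. Necessity comes from a trace of the kind introduced by Adler \cite{Ad}.
The theorem does not need \eqref{1.1}, nor even a three-term recurrence. It
covers all the extensions of \cite{I}, except for the discrete set of
parameters at which condition \eqref{2.7} below fails.

Section 5 proves the main result. Section 6 shows that the order really
depends on the weights: $N_0-N$ can be as large as $\lfloor m^2/4\rfloor$ or
more. For a given choice of weights $N$ is found by linear algebra. We do not
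obtain a closed formula for the minimum of $N$ over all weights.

\section{Askey-Wilson functions}

Throughout, $0<q<1$ and $abcd\neq0$, and we use the standard notation for
$q$-shifted factorials. The dual parameters and the dual variable of \cite{HI}
are
\[
\ta=\sqrt{\frac{q^3}{abcd}},\quad \tb=\frac{q^2}{\ta ab},\quad
\tc=\frac{q^2}{\ta ac},\quad \td=\frac{q^2}{\ta ad},\qquad
y=\frac{q^{\gamma+1}}{\ta},
\]
where $\gamma=n+\varepsilon$ for a fixed $\varepsilon$. The shift
$\gamma\to\gamma+1$ is denoted by $E$, and we write $f(q^iy)$ for $E^if$. The
shift $z\to qz$ is denoted by $D_z$. We put
\[
x=z+z^{-1},\qquad \Lambda=y+y^{-1},\qquad \omega=y-y^{-1},
\]
\[
A(y)=\frac aq\,\frac{\prod_{t}(1-ty)}{(1-y^2)(1-qy^2)},\qquad
\tilde A(z)=\frac{\ta}q\,\frac{\prod_{e}(1-ez)}{(1-z^2)(1-qz^2)},
\]
where $t$ runs over $\ta,\tb,\tc,\td$ and $e$ over $a,b,c,d$. Define
\begin{align}
L&=A(y)(E-1)+A(1/y)(E^{-1}-1)+a/q+q/a,\label{2.1}\\
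B&=\tilde A(z)(D_z-1)+\tilde A(1/z)(D_z^{-1}-1)+\ta/q+q/\ta.\label{2.2}
\end{align}
The operator $L$ is the Askey-Wilson recurrence operator, conjugated by a
function of $\gamma$; see \cite[(4.1)--(4.3)]{I}. Such a conjugation does not
affect \eqref{1.3}. In this normalization, \cite[Theorem 2.1]{HI} states that
two independent solutions $R_\gamma,S_\gamma$ of the recurrence, which are
multiples of those of Ismail and Rahman \cite{IR}, satisfy
\begin{equation}\label{2.3}
L\Psi=x\Psi,\qquad B\Psi=\Lambda\Psi .
\end{equation}
These are the Askey-Wilson functions.

Let $\cB$ be the algebra generated by $L$ and $\Lambda$. Its elements are
invariant under $(y,E)\to(y^{-1},E^{-1})$. They preserve $\C[\Lambda]$, and
\begin{equation}\label{2.4}
L(\Lambda^i)=(aq^{-i-1}+a^{-1}q^{i+1})\Lambda^i+\text{terms of lower degree}.
\end{equation}

Put $Z=(a/q)E$, and let $\cE$ be the skew field of formal series
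$\sum_{k\ge k_0}y^kf_k(Z)$ with rational $f_k$, where $f(Z)y=yf(qZ)$. It
contains the ring $\cR=\C((y))[E,E^{-1}]$ of difference operators. Since
$L=Z+Z^{-1}+O(y)$, there is a unique $K=\sum_{k\ge0}y^kF_k(Z)$ with $F_0=1$ and
$LK=K(Z+Z^{-1})$. For $Y\in\cE$ write
\[
K^{-1}YK=\sum_iy^iY_{[i]}(Z),
\]
and call $Y$ \emph{finite} if this sum is finite. The finite elements form an
algebra. In terms of $F(y,z)=\sum_kF_k(z)y^k$, we have for $T=T(y,Z)\in\cR$
\begin{equation}\label{2.5}
T(y,zE)F(y,z)=\sum_iT_{[i]}(z)\,y^iF(y,q^iz).
\end{equation}

By its definition \cite[(2.5), (2.8b)]{HI}, $S_\gamma$ is $(qz/a)^\gamma$ times a
power series in $y$. It is therefore a multiple of $(qz/a)^\gamma F(y,z)$ by a
function of $z$. Comparing the second equation in \eqref{2.3} with \eqref{2.5},
we see that $\Lambda_{[i]}=0$ for $|i|>1$, and that
\begin{equation}\label{2.6}
\begin{gathered}
\Lambda_{[-1]}=1,\qquad \Lambda_{[0]}=\ta/q+q/\ta-\tilde A(z)-\tilde A(1/z),\\
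\Lambda_{[1]}=\tilde A(z)\tilde A(q^{-1}z^{-1})
=\frac{\prod_e(1-ez)(1-qz/e)}{(1-z^2)(1-qz^2)^2(1-q^2z^2)} .
\end{gathered}
\end{equation}
Thus all elements of $\cB$ are finite. The formula
\[
\fb(Y)=\sum_iY_{[i]}(z)\big(\tilde A(1/z)D_z^{-1}\big)^{-i}
\]
defines an anti-homomorphism from the finite elements to the $q$-difference
operators with rational coefficients. It satisfies $\fb(L)=x$ and
$\fb(\Lambda)=B$. Hence $X\Psi=\fb(X)\Psi$ for every $X\in\cB$ and every
solution of \eqref{2.3}.

From now on we assume that
\begin{equation}\label{2.7}
\text{one of the four sets $\pm q^{\Z}$, $\pm q^{1/2+\Z}$ contains none of
$a,b,c,d$.}
\end{equation}
This holds under \eqref{1.1}, because $a/d\in q^{\Z}$. It fails for the operator
$E+E^{-1}$, from which the solitons of \cite[Section 8]{HI} are built.

\begin{theorem}\label{th2.1}
Let $T\in\cR$ be finite. Then $T\in\cB$. Moreover
$T_{[0]}(z)=T_{[0]}(1/z)$, and $T_{[i]}=0$ if and only if $T_{[-i]}=0$.
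\end{theorem}

The proof rests on the poles of $F$.

\begin{lemma}\label{le2.2}
The poles of the $F_k$ in $\C^*$ are simple, and they lie at points $\zeta$ with
$\zeta^2=q^{-j}$, $j\ge1$. At such a point
\[
\res_{z=\zeta}F(y,z)\,\frac{dz}{z}=\rho(\zeta)\,y^jF(y,1/\zeta)
\]
for a constant $\rho(\zeta)$, and $\rho(\zeta)\ne0$ for infinitely many $\zeta$.
If $z^2\notin q^{\Z}$, then $F(y,z)$ converges for small $y$.
\end{lemma}

\begin{proof}
Write $L=\sum_ky^k\ell_k(Z)$. Each $\ell_k$ is a combination of $Z^{-1},1,Z$,
and the coefficients grow at most geometrically with $k$. The equation for $K$
reads
\[
(q^k-1)(z-q^{-k}z^{-1})F_k(z)=-\sum_{i<k}\ell_{k-i}(q^iz)F_i(z).
\]
This gives the location and the order of the poles. For $z^2\notin q^\Z$ it also
gives $|F_k|\le\sum_{i<k}M^{k-i}|F_i|$ with a constant $M$, and hence
convergence. The residue at $\zeta$ is $O(y^j)$. After division by $y^j$ it
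satisfies the recursion at the point $q^j\zeta=1/\zeta$, where the solution is
unique up to a factor.

Take one of the four sets in \eqref{2.7} which contains no parameter. On this
set $\Lambda_{[1]}$ has a pole and no zero. Since $\Lambda_{[1]}$ is a polynomial
in the functions $F_k(q^iz)$, the series $F$ has a pole $\zeta$ in the set. Now
consider
\[
\Lambda F(y,z)=y^{-1}F(y,z/q)+\Lambda_{[0]}F(y,z)+\Lambda_{[1]}\,yF(y,qz)
\]
near $z=\zeta/q$. There $\Lambda_{[0]}$ is regular and $\Lambda_{[1]}$ is regular
and nonzero. So $F$ has a pole at $\zeta/q$ or at $\zeta/q^2$, and we can repeat
the argument indefinitely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2.1}]
Let $\zeta^2=q^{-j}$ with $j$ large. Taking the residue of \eqref{2.5} at $\zeta$
and dividing by $y^j$, we get
\[
\rho(\zeta)\,T(y,\zeta^{-1}E)F(y,1/\zeta)
=\sum_iT_{[i]}(\zeta)\rho(q^i\zeta)\,y^{-i}F(y,q^{-i}/\zeta).
\]
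Compare this with \eqref{2.5} at $z=1/\zeta$. The series $y^iF(y,q^i/\zeta)$ are
linearly independent, so
$T_{[i]}(\zeta)\rho(q^i\zeta)=\rho(\zeta)T_{[-i]}(1/\zeta)$. As
$\rho(\zeta)\ne0$ infinitely often, the last two assertions follow.

The lowest term of $T$ is $y^{-k}\sigma(Z)$, with $\sigma$ a Laurent polynomial.
If $k\ge1$, the lowest terms
\[
y^{-k}(q^{-k}Z+q^kZ^{-1})^i(Z+Z^{-1})^{i'}
\]
of the operators $L^i\Lambda^kL^{i'}$ span $y^{-k}\C[Z,Z^{-1}]$. After
subtracting elements of $\cB$, we may therefore assume that $T$ contains no
negative power of $y$. Then $T_{[i]}=0$ for $i<0$, hence for $i\ne0$. The
remaining coefficient $T_{[0]}$ is a symmetric Laurent polynomial, so $T$ is a
polynomial in $L$.
\end{proof}

\section{Darboux transformations and Casorati determinants}

To the four parameters we attach the sets of labels $\Gamma_a=\emptyset$,
$\Gamma_b=\{\tc,\td\}$, $\Gamma_c=\{\tb,\td\}$, $\Gamma_d=\{\tb,\tc\}$. With
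$\sigma_t(y)=y^{-1/2}-ty^{1/2}$, put
\begin{equation}\label{3.1}
\phi_e=\Big(\frac ea\Big)^{\gamma}\prod_{t\in\Gamma_e}
\frac{(ty;q)_\infty}{(qy/t;q)_\infty},\quad\text{so that}\quad
\frac{\phi_e(qy)}{\phi_e(y)}=\prod_{t\in\Gamma_e}
\frac{\sigma_t(q^{-1}y^{-1})}{\sigma_t(y)} .
\end{equation}
Up to conjugation, the recurrence operator is symmetric in $a,b,c,d$
\cite[Remark 6.5]{HI}. Comparing the coefficients of $E$, we find that
$\phi_e^{-1}L\phi_e$ is the operator \eqref{2.1} with $a$ and $e$ exchanged.
Hence $\cB$ preserves $\phi_e\C[\Lambda]$, and each function in this space is
killed by a nonzero polynomial in $L$.

As in \cite{I}, we choose types $e_1,\dots,e_m\in\{a,b,c,d\}$ and functions
\[
\psi_j=\phi_jp_j,\qquad \phi_j=\phi_{e_j},\quad p_j\in\C[\Lambda],
\]
whose Casorati determinant
$W=\det\big(\psi_j(q^iy)\big)_{0\le i<m,\,1\le j\le m}$ is not zero. Let $m_e$ be
the number of functions of type $e$, and put
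\[
\Lambda'=\Lambda(q^{(m-1)/2}y),\qquad \omega'=\omega(q^{(m-1)/2}y).
\]

\begin{lemma}\label{le3.1}
We have $W=U\tau$, where $U$ does not depend on the $p_j$ and $\tau$ is a
polynomial in $\Lambda'$, multilinear in the $p_j$. Furthermore
\begin{equation}\label{3.2}
\deg\tau\le\sum_j\deg p_j-\sum_e\binom{m_e}{2},
\end{equation}
with equality if the numbers $e_jq^{-\deg p_j}$ are distinct.
\end{lemma}

\begin{proof}
For $0\le k\le m-2$ let $\sigma_{tk}=\sigma_t(q^ky)$ and
$\bar\sigma_{tk}=\sigma_t(q^{-k-1}/y)$. Let $M_t$ be the number of $j$ with
$t\in\Gamma_{e_j}$. The term of $W/\prod_j\phi_j$ which takes row $i_j$ in column
$j$ is
\[
\pm\prod_jp_j(q^{i_j}y)\prod_{t,k}(\bar\sigma_{tk}/\sigma_{tk})^{\epsilon_{tk}},
\qquad \epsilon_{tk}=\#\{j:\ t\in\Gamma_{e_j},\ i_j>k\}.
\]
The exponent $\epsilon_{tk}$ lies between $\epsilon^-_{tk}=\max(0,M_t-k-1)$ and
$\epsilon^+_{tk}=\min(M_t,m-1-k)$. Set
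\[
U_0=\prod_j\phi_j\prod_{t,k}\bar\sigma_{tk}^{\,\epsilon^-_{tk}}
\sigma_{tk}^{-\epsilon^+_{tk}},\qquad
V=\prod_{0\le i<i'<m}\big(\Lambda(q^{i'}y)-\Lambda(q^iy)\big),\qquad U=U_0V .
\]
Each term of $W/U_0$ contains $\sum_tM_t(m-M_t)=2\sum_{e<e'}m_em_{e'}$ factors
$\sigma$ or $\bar\sigma$ and has no denominator. So $W/U_0$ is a Laurent
polynomial. The reflection $y\to q^{1-m}/y$ exchanges $\sigma_{tk}$ with
$\bar\sigma_{t,m-2-k}$, and $\epsilon^\pm_{t,m-2-k}=M_t-\epsilon^\mp_{tk}$. It
therefore acts on the terms of $W/U_0$ by reversing the rows, and it multiplies
$W/U_0$ and $V$ by the same sign.

The factor of $V$ with indices $i,i'$ has simple zeros at $q^{i+i'}y^2=1$. For
generic $\tb,\tc,\td$, rows $i$ and $i'$ coincide there by \eqref{3.1}, and
$U_0/\prod_j\phi_j$ is finite and nonzero. Pairs with the same sum $i+i'$ are
disjoint. So $V$ divides $W/U_0$, and by continuity it does so for all
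parameters. The quotient $\tau$ is invariant under the reflection, hence a
polynomial in $\Lambda'$. Its degree is the order of its pole at $y=0$, which
gives \eqref{3.2}. The coefficient of the highest possible pole is a nonzero
multiple of the Vandermonde determinant of the numbers $e_jq^{-\deg p_j}$.
\end{proof}

Let $\cQ$ be the operator $E^m+\cdots$, involving only $E^0,\dots,E^m$, which
kills $\psi_1,\dots,\psi_m$. Its coefficients are rational in $y$. Choose a
polynomial $\fh\ne0$ with $\fh(L)\psi_j=0$ for all $j$. Then
\[
\fh(L)=\cP\cQ
\]
for an operator $\cP$ with rational coefficients. If $L$ preserves the span of
the $\psi_j$, the relation $\hat L\cQ=\cQ L$ defines the Darboux transform
$\hat L$, see \cite[Section 6.1]{HI}. For $\fh(x)\ne0$ its eigenfunctions are the
functions $\cQ\Psi$ with $L\Psi=x\Psi$.

Let $(C_{ji})$ be the inverse of the matrix $(\psi_j(q^iy))$, and put
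$\cC_j=\sum_{i=0}^{m-1}C_{ji}E^i$. For $\theta\in\C((y))$ define
\begin{gather*}
\nabla\theta=\theta(y)-\theta(y/q),\qquad
\theta^\flat=\tfrac12\big(\theta(y)+\theta(q^{-m}y)\big),\\
\chi_j=\sum_{i=0}^{m-1}(C_{ji}\nabla\theta)(q^{-i}y),\qquad
\Sigma=(E-1)^{-1}+\tfrac12 .
\end{gather*}
The product $\psi_j\Sigma\chi_j$ belongs to $\cE$, by the rule
$\xi^\gamma E\xi^{-\gamma}=E/\xi$.

\begin{lemma}\label{le3.2}
We have $\cQ^{-1}\theta\cQ=\theta^\flat-\sum_j\psi_j\Sigma\chi_j$.
\end{lemma}

\begin{proof}
The operator $(E-1)\cC_j$ kills all the $\psi_i$, so it equals $\psi_j^*\cQ$ for
some function $\psi_j^*$. Since $\sum_j\psi_j\cC_j=1$, we get
$\cQ^{-1}=\sum_j\psi_j(E-1)^{-1}\psi_j^*$. Consequently
\[
\cQ^{-1}\theta\cQ=\sum_j\psi_j(E-1)^{-1}\theta(E-1)\cC_j
=\theta(y/q)-\sum_j\psi_j(E-1)^{-1}(\nabla\theta)\,\cC_j .
\]
Moving the shifts to the left gives
\[
(E-1)^{-1}(\nabla\theta)\,\cC_j=(E-1)^{-1}\chi_j
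+\sum_{1\le r\le i<m}(C_{ji}\nabla\theta)(q^{-r}y)E^{i-r}.
\]
Now $\sum_j\psi_j(y)C_{ji}(q^{-r}y)=\delta_{ir}$ for $0\le r<m$. Hence
\[
\cQ^{-1}\theta\cQ=\theta(q^{-m}y)-\sum_j\psi_j(E-1)^{-1}\chi_j,\qquad
\sum_j\psi_j\chi_j=\theta(y)-\theta(q^{-m}y),
\]
and the lemma follows.
\end{proof}

\section{The algebra of $q$-difference operators}

Define the commutative algebra
\[
\cA=\{\theta\in\C((y)):\ \cQ^{-1}\theta\cQ\text{ is finite}\},
\]
and put $\hat B_\theta=\fb(\cQ^{-1}\theta\cQ)$ for $\theta\in\cA$. We write
$\tau[\psi_j\to f]$ for the polynomial of Lemma \ref{le3.1} with $\psi_j$
replaced by $f\in\phi_j\C[\Lambda]$. The derivative of $\tau$ along $X\in\cB$ is
\[
\tau_X=\sum_{j=1}^m\tau[\psi_j\to X\psi_j].
\]
Finally, $\ct$ denotes the constant term of the Laurent expansion at $y=0$.
Since $\omega\,dy/y=d\Lambda$, we have for a rational function $R$
\begin{equation}\label{4.1}
\ct\big(\omega R(\Lambda)\big)=\res_{\Lambda=\infty}R\,d\Lambda .
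\end{equation}

\begin{theorem}\label{th4.1}
A series $\theta$ belongs to $\cA$ if and only if it is a polynomial in
$\Lambda(q^{m/2}y)$ and
\begin{equation}\label{4.2}
\ct\Big(\frac{\tau_X}{\tau}\,\nabla\theta\Big)=0\qquad\text{for all }X\in\cB .
\end{equation}
If $\theta\in\cA$ has degree $k\ge1$, then the extreme shifts in $\hat B_\theta$
are $D_z^{\pm k}$, and
$\hat B_\theta(\cQ\Psi)=\theta\,\cQ\Psi$ for both Askey-Wilson functions $\Psi$.
\end{theorem}

\begin{proof}
Put $Y=\cQ^{-1}\theta\cQ$ and $T_r=\fh(L)Y^r=\cP\theta^r\cQ\in\cR$.

\emph{Step 1: the elements of $\cA$ are polynomials.} If $\theta\in\cA$, all the
$T_r$ lie in $\cB$ by Theorem \ref{th2.1}. Let $M=\deg\fh$ and let $h(y)$ be the
coefficient of $E^M$ in $\fh(L)$. The extreme terms of $T_r$ are
\[
\theta(q^{M-m}y)^rh(y)E^M\quad\text{and}\quad\theta(q^{-M}y)^rh(1/y)E^{-M}.
\]
The operator $T_r$ maps $1,\Lambda,\dots,\Lambda^{2M}$ to polynomials. By
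Cramer's rule its coefficients have a denominator independent of $r$. So
$\theta$ is rational and has no pole in $\C^*$. The invariance of $T_1$ gives
$\theta(q^{-m}/y)=\theta(y)$, as required.

\emph{Step 2: a reformulation.} Let $\theta$ be a polynomial in
$\Lambda(q^{m/2}y)$. By Cramer's rule, $\cC_jf=\tau[\psi_j\to f]/\tau$ for
$f\in\phi_j\C[\Lambda]$. Since $\ct$ is invariant under $E$,
\begin{equation}\label{4.3}
\ct\Big(\frac{\tau_X}{\tau}\,\nabla\theta\Big)=\ct\sum_j(X\psi_j)\chi_j .
\end{equation}
The operator $(\nabla\theta)\,\cC_j\circ\phi_j=\sum_iR_i(y)E^i$ maps $\C[\Lambda]$
to functions which are odd under $y\to q^{1-m}/y$. Hence
$R_i(q^{1-m}/y)=-R_{m-1-i}(y)$. It follows that
$\phi_j\chi_j=\sum_iR_i(q^{-i}y)$ is odd under $y\to1/y$. Thus, for every vector
$\ff=(f_1,\dots,f_m)$ with $f_j\in\phi_j\C[\Lambda]$,
\[
g(\ff)=\omega^{-1}\sum_jf_j\chi_j
\]
is a rational function of $\Lambda$. Let $\cB\psi$ be the set of vectors
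$(X\psi_1,\dots,X\psi_m)$ with $X\in\cB$. Replacing $X$ by $\Lambda^iX$ and using
\eqref{4.1}, we see that \eqref{4.2} is equivalent to
\begin{equation}\label{4.4}
g(\ff)\in\C[\Lambda]\qquad\text{for all }\ff\in\cB\psi .
\end{equation}

\emph{Step 3: necessity.} For an element $\sum_ky^kf_k(Z)$ of $\cE$, let $\Res$
be the sum of the residues of $f_0(Z)\,dZ/Z$ in $\C^*$. This sum is unchanged
when $f_0(Z)$ is replaced by $f_0(qZ)$, so $\Res$ vanishes on commutators. It
also vanishes on $\cR$. If $u=\sum u_ky^k$ and $v=\sum v_ky^k$, the term free of
$y$ in $u(E/\xi-1)^{-1}v$ is $\sum_ku_{-k}v_k(q^kE/\xi-1)^{-1}$. Therefore
$\Res(f\Sigma\chi_j)=\ct(f\chi_j)$ for $f\in\phi_j\C[\Lambda]$.

The operator $X\circ\psi_j-(X\psi_j)$ is divisible on the right by $E-1$. So
Lemma \ref{le3.2} gives
\[
-\ct\sum_j(X\psi_j)\chi_j=\Res(XY)=\Res(K^{-1}YXK).
\]
If $\theta\in\cA$, then $(YX)_{[0]}=(T_1X)_{[0]}/\fh(x)$ is invariant under
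$z\to1/z$ by Theorem \ref{th2.1}, while $dz/z$ changes sign. The right-hand side
is therefore zero, which proves \eqref{4.2}.

\emph{Step 4: sufficiency.} Assume \eqref{4.4}, and put
$\Upsilon(\ff)=\sum_jf_j\Sigma\chi_j$. Let $J=A(y)E-A(1/y)E^{-1}$. From
\[
L\circ f-(Lf)=A(y)f(qy)(E-1)+A(1/y)f(y/q)(E^{-1}-1)
\]
we obtain
\[
2\big(L\Upsilon(\ff)-\Upsilon(L\ff)\big)=J\circ\omega g(\ff)+\sum_j(Jf_j)\chi_j .
\]
Consider the elements
\[
X_1=\frac{(q+q^{-1})L\Lambda-2\Lambda L}{q-q^{-1}},\qquad
X_2=\frac{2L\Lambda-(q+q^{-1})\Lambda L}{q-q^{-1}}
\]
of $\cB$. Comparing coefficients, $X_1=J\circ\omega+u$ and $X_2=\omega J-u$ with
the same function $u$. This function cancels, and we are left with
\begin{equation}\label{4.5}
2\big(L\Upsilon(\ff)-\Upsilon(L\ff)\big)=X_1\,g(\ff)+g(X_2\ff).
\end{equation}
For $\ff\in\cB\psi$ the right-hand side lies in $\cB$. By induction
$L^i\Upsilon(\ff)-\Upsilon(L^i\ff)\in\cB$ for all $i$. Taking
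$\ff=\psi=(\psi_1,\dots,\psi_m)$, which is killed by $\fh(L)$, we get
$\fh(L)\Upsilon(\psi)\in\cB$. Since $\theta^\flat\in\C[\Lambda]$ and
$\fh(L)^{-1}$ is finite, $Y=\theta^\flat-\Upsilon(\psi)$ is finite.

\emph{Step 5: the equation.} The lowest power of $y$ in $Y$ is $y^{-k}$, so
Theorem \ref{th2.1}, applied to $T_1$, gives the extreme shifts. From
$T_{r+1}=T_rY$ we get $\fb(T_{r+1})=\hat B_\theta\,\fb(T_r)$. Hence the function
$\Delta=\hat B_\theta\cQ\Psi-\theta\cQ\Psi$ satisfies
\[
\cP\theta^r\Delta=\hat B_\theta T_r\Psi-T_{r+1}\Psi=0,\qquad r=0,1,2,\dots
\]
The functions $\theta(q^iy)$ are distinct. So this is a nonsingular Vandermonde
system for the terms of $\cP\Delta$, and $\Delta=0$.
\end{proof}

The next proposition shows that nothing is gained by changing the family of
eigenfunctions, or by allowing arbitrary coefficients in \eqref{1.3}. It
includes the polynomial families, which correspond to $\varepsilon=0$. We
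identify functions of $z$ which agree outside a countable set.

\begin{proposition}\label{pr4.2}
Let $z$ range over an uncountable set $\Omega=q\Omega\subset\C^*$. For each $z$,
let $\Psi(n,z)$ be a nonzero solution of $L\Psi=x\Psi$ for large $n$. Suppose
that $\hat\Psi=\cQ\Psi$ satisfies an equation \eqref{1.3} of positive order for
large $n$. Then $\Theta(n)=\theta(y)$ for large $n$, with a nonconstant
$\theta\in\cA$, and the order of the equation is $2\deg\theta$.
\end{proposition}

\begin{proof}
Write $y=y_0q^n$. If $\xi_1,\dots,\xi_r$ are distinct modulo $q^\Z$, the
sequences $\xi_i^n$ are linearly independent, for large $n$, over the convergent
Laurent series in $y$. Indeed, the dominant terms of a relation would give a
nontrivial combination of distinct exponentials of modulus one which tends to
zero. A Vandermonde determinant excludes this.

We discard countably many $z$ whenever needed. Let
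$\hat F(y,z)=\cQ(y,zE)F(y,z)$, where $\cQ$ is written in terms of $y$ and $Z$. By
Lemma \ref{le2.2},
\[
\hat\Psi(n,z)=(q/a)^n\big(z^nu_+(y,z)+z^{-n}u_-(y,z)\big),\qquad
u_\pm=\kappa_\pm(z)\hat F(y,z^{\pm1}),
\]
where $\kappa_+(z)$ and $\kappa_-(z)$ are not both zero. The left-hand side of
\eqref{1.3} has the same form, with $u_\pm$ replaced by
\[
v_\pm(y,z)=\sum_iD_i(z)(y/y_0)^{\pm i}u_\pm(y,q^iz).
\]
Fix $z'$, and eliminate $\Theta(n)$ between the equations at $z$ and at $z'$. The
four numbers $z^{\pm1}z'^{\pm1}$ are distinct modulo $q^\Z$. Hence
$v_\eta(y,z)u_{\eta'}(y,z')=u_\eta(y,z)v_{\eta'}(y,z')$ for all signs
$\eta,\eta'$. It follows that $v_\pm=\theta u_\pm$, with a convergent Laurent
series $\theta$ independent of $z$. For $|z|\ne1$ we have $\hat\Psi(n,z)\ne0$ for
large $n$, so $\Theta(n)=\theta(y)$.

With $Y=\cQ^{-1}\theta\cQ$, the unique expansion of $\theta\hat F(y,z)$ in the
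series $y^i\hat F(y,q^iz)$ has the coefficients $Y_{[i]}(z)$. Therefore
\[
Y_{[\pm i]}(z^{\pm1})\,\kappa_\pm(z)=y_0^{\mp i}D_i(z)\,\kappa_\pm(q^iz).
\]
This shows that $Y$ is finite, so $\theta\in\cA$. By Theorem \ref{th2.1},
applied to $\fh(L)Y$, the coefficients $Y_{[i]}$ and $Y_{[-i]}$ vanish together.
The same relations then show that $D_i=0$ if and only if $Y_{[i]}=0$.
\end{proof}

If $\theta$ is a polynomial of degree $k\ge1$ in $\Lambda(q^{m/2}y)$, then
\[
\nabla\theta=\omega'\,G(\Lambda'),\qquad \deg G=k-1,
\]
and every nonzero polynomial $G$ arises in this way. By \eqref{4.1}, condition
\eqref{4.2} becomes
\begin{equation}\label{4.6}
\res_{\Lambda'=\infty}\frac{G\,\tau_X}{\tau}\,d\Lambda'=0\qquad
\text{for all }X\in\cB .
\end{equation}
In particular $\cA$ contains the set $\cA_0$ of those $\theta$ for which $\tau$
divides $G$. Let $\cT$ be the finite-dimensional space of the remainders of the
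polynomials $\tau_X$ upon division by $\tau$.

\begin{corollary}\label{co4.3}
Every equation \eqref{1.3} has even order. An equation of order $2k$, $k\ge1$,
exists if and only if $\cT$ contains no polynomial of degree $\deg\tau-k$. In
particular, exactly $\dim\cT$ positive even orders are missing, and none of
them exceeds $2\deg\tau$.
\end{corollary}

\begin{proof}
For $k>\deg\tau$ we use $\cA_0$. Let $P_k$ be the space of polynomials of degree
less than $k$. The pairing in \eqref{4.6} is nondegenerate on $P_{\deg\tau}$, and
$P_k^\perp=P_{\deg\tau-k}$. So for $0\le k\le\deg\tau$,
\[
\dim(\cT^\perp\cap P_k)=k-\dim\cT+\dim(\cT\cap P_{\deg\tau-k}).
\]
This dimension increases from $k-1$ to $k$ exactly when $\cT$ has no element of
degree $\deg\tau-k$.
\end{proof}

\section{Askey-Wilson type functions}

\subsection{The kernel of the Darboux transformation}
We consider the two situations of \cite[Theorem 6.2 and Corollary 6.6]{HI}.
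\begin{itemize}
\item[(I)] The parameters satisfy \eqref{1.1}, and the bound states are the points
\eqref{1.2}.
\item[(II)] In addition $d>0$, $c=-q^{l'/2}$ and $b=cq^{\alpha'}$, with positive
integers $l',\alpha'$. Bound states may also be added at the points
$cq^k+(cq^k)^{-1}$, $0\le k<\alpha'$.
\end{itemize}
We describe the bound states \eqref{1.2}, which are of type $a$. The others are
of type $b$, and for them one exchanges $(a,d,l,\alpha)$ with
$(b,c,l',\alpha')$.

By \eqref{2.4}, the eigenvalue $x_j$ occurs on $\C[\Lambda]$ in the two degrees
\[
i_j=\alpha-1-k_j,\qquad n_j=l+\alpha-1+k_j .
\]
The monic eigenfunction of degree $i=i_j$ is the Askey-Wilson polynomial
\begin{equation}\label{5.1}
s_j=\frac{(\ta\tb,\ta\tc,\ta\td;q)_i}{\ta^i(q^{i+2}/a^2;q)_i}
\sum_{h=0}^{i}\frac{(q^{-i},q^{i+2}/a^2;q)_h\,q^h}
{(q,\ta\tb,\ta\tc,\ta\td;q)_h}\,(\ta y,\ta/y;q)_h ,
\end{equation}
which is symmetric in the dual parameters \cite{AW}. As \eqref{5.1} reflects,
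$L$ is bidiagonal in the basis $(\ta y,\ta/y;q)_h$. The off-diagonal entry in
degree $h$ contains the factor $1-\ta\td q^{h-1}$. Since
$\ta\td=q^{2-l-\alpha}$, and symmetrically since $\tb\tc=q^{1-\alpha}$, the
operator $L$ preserves the ideals generated by
\[
\pi=(\ta y,\ta/y;q)_{l+\alpha-1}\qquad\text{and}\qquad
\pi'=(\tb y,\tb/y;q)_{\alpha}.
\]
In each of them $x_j$ occurs only in degree $n_j$. They therefore contain monic
eigenfunctions $r_j$ and $r_j'$ of that degree; compare
\cite[Proposition 5.1]{HI}. The kernel of $\cQ$ is spanned by the functions
\[
\psi_j=\phi_jp_j,\qquad p_j=\mu_jr_j+\nu_js_j,
\]
and we call the ratio $\nu_j/\mu_j\in\C\cup\{\infty\}$ the \emph{weight} of the
bound state.

A weight is \emph{regular} if $\mu_j\ne0$ and $p_j$ vanishes at none of the
points $y=\ta,\tb,\tc,\td$. Suppose that $b$ and $c$ differ from $aq^{-i}$ and
$q^{i+1}/a$ for $1\le i<\alpha$, which is automatic in case (II). Then $s_j$
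vanishes at none of the four points, by \eqref{5.1}. Since $r_j$ vanishes at
$\ta,\td$ and $r_j'$ at $\tb,\tc$, the only irregular weights are then those of
$s_j$, $r_j$ and $r_j'$.

\subsection{The main result}
In both cases put
\[
N_0=1+\sum_{j=1}^mn_j-\binom{m_a}{2}-\binom{m_b}{2}.
\]
In case (I) this is \eqref{1.4}.

\begin{theorem}\label{th5.1}
Let $\hat L$ be obtained by adding $m$ bound states as in {\rm(I)} or {\rm(II)}.
Let $2N$ be the lowest positive order of an equation \eqref{1.3} satisfied by a
family of eigenfunctions of $\hat L$.
\begin{itemize}
\item[(i)] For all parameters and weights, the eigenvalues of these equations
are the nonconstant polynomials described by \eqref{4.2}. Each of them is
realized by the operator \eqref{5.2} on a two-dimensional space of
eigenfunctions. The number $N$ is the least positive integer such that $\cT$
contains no polynomial of degree $\deg\tau-N$. Every even order $\ge2N_0$
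occurs, so $N\le N_0$.
\item[(ii)] For weights outside an algebraic hypersurface, $\cA=\cA_0$ and
$N=N_0$ in each of the following situations:
\begin{itemize}
\item[(a)] on each side of the continuous spectrum, the bound states occupy the
outermost available points;
\item[(b)] case {\rm(I)}, with any $q$ and with $(b,c)$ outside an algebraic curve;
\item[(c)] case {\rm(II)}, with $q$ outside a finite set.
\end{itemize}
\item[(iii)] If all the weights are regular, then $N\ge1+\max_jn_j$.
\item[(iv)] In case {\rm(I)}, if $\mu_j\nu_j\ne0$ for all $j$, then
$N\ge N_0-5m^2\alpha$.
\end{itemize}
\end{theorem}

\begin{remark}\label{re5.2}
The $x_j$ are distinct, so a polynomial in $L$ isolates any one of the
$\psi_j$. Hence $\cB\psi$ is the direct sum of the modules $\cB\psi_j$. For
$\theta\in\cA$, the functions $g_j=\psi_j\chi_j/\omega$ and
$g_j'=(X_2\psi_j)\chi_j/\omega$ are then polynomials in $\Lambda$, as is
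$\theta^\flat$. Substituting $B$ for $\Lambda$ in them, we get from \eqref{4.5}
\begin{equation}\label{5.2}
\hat B_\theta=\theta^\flat(B)-\frac12\sum_{j=1}^m
\Big(g_j(B)\,\frac{(q+q^{-1})Bx-2xB}{q-q^{-1}}+g_j'(B)\Big)\frac1{x-x_j}.
\end{equation}
\end{remark}

\begin{remark}
Some restriction on $(b,c)$ is needed in (ii)(b). If $b=dq^\beta$ with an integer
$k_m<\beta<\alpha$, we can exchange $a$ and $b$, and (i) gives a smaller bound.
We do not know whether the finite set in (ii)(c) can be taken empty.
\end{remark}

Let $W_1$ be the determinant $W$ with its last row replaced by
$(\psi_j(q^my))_j$. In what follows we divide the $j$-th column of such
determinants by $\phi_j(y)$, so that all the entries are rational.

\begin{lemma}\label{le5.4}
{\rm(1)} If $\theta\in\cA$, then
$\prod_t(1-tq^{m-1}y)\cdot(W_1/W)\,\nabla\theta$ is a Laurent polynomial.

{\rm(2)} If the weight of $\psi_j$ is regular, then $\cB\psi_j=\phi_j\C[\Lambda]$.

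{\rm(3)} Where the entries are finite, $W(y)=W_1(y)=0$ implies $W(qy)W(y/q)=0$.
\end{lemma}

\begin{proof}
The operator
\begin{equation}\label{5.3}
[[L,\Lambda],\Lambda]-\big(\Lambda(y/q)-\Lambda(y)\big)[L,\Lambda]
\end{equation}
is a nonzero constant times $y^{-2}\prod_t(1-ty)\,E$. So by \eqref{4.4}, the
function $\prod_t(1-ty)\sum_j\psi_j(qy)\chi_j$ is a Laurent polynomial. Only the
term $i=m-1$ in the definition of $\chi_j$ contributes to this sum, which
equals $(W_1/W)\nabla\theta$ evaluated at $q^{1-m}y$. This proves (1).

For (2) we may assume that $\psi_j$ is of type $a$. Then $\cB\psi_j$ is an ideal
of $\C[\Lambda]$, with a generator $\delta$. By \eqref{5.3}, $\delta(y)$ divides
$\prod_t(1-ty)\,\delta(qy)$. If $\delta$ were not constant, its zero of least
modulus would be one of the points $1/t$. Then $p_j$ would vanish at $t$.

For (3), let $w_i$ be the row $(\psi_j(q^iy))_j$. If $w_0,\dots,w_{m-2}$ are
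dependent, then $W(y/q)=0$. Otherwise $w_{m-1}$ and $w_m$ lie in their span, and
$W(qy)=0$. Note that this argument works over any field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th5.1}]
(i) By Lemma \ref{le3.1}, $\deg\tau\le N_0-1$. Everything now follows from
Theorem \ref{th4.1}, Proposition \ref{pr4.2}, Corollary \ref{co4.3} and
Remark \ref{re5.2}.

(ii) Put $\mu_j=1$. Then $\tau$ has degree $N_0-1$, its leading coefficient is
independent of the $\nu_j$, and it has degree at most one in each $\nu_j$. Call
$y\in\C^*$ a \emph{base point} if $\tau(y)=0$ for all $\nu_j$. By multilinearity,
this then holds for infinite weights too. Let $\cZ$ be the finite set of the
points $\pm q^{i/2}$ and $t^{\pm1}q^i$, $|i|\le M$. Here $M$ is large, and it
depends only on the integers $l,\alpha,l',\alpha'$. Outside $\cZ$, the
determinants $W(y)$ and $W(q^{\pm1}y)$ differ from $\tau(y)$ and
$\tau(q^{\pm1}y)$ by finite nonzero factors.

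\emph{It is enough to show that there is no base point.} Assume this, and let
$f$ be an irreducible common factor of $\tau(y)$ and $\tau(qy)$ in
$\C[y^{\pm1},\nu_1,\dots,\nu_m]$. It depends on some $\nu_j$. Both $f(y)$ and
$f(y/q)$ divide $\tau$, which has degree one in $\nu_j$, so they are associates.
Then $f$ is a power of $y$ times a polynomial in the weights. This contradicts
the form of the leading coefficient. Hence, for weights outside a hypersurface,
$\tau(y)$ and $\tau(qy)$ have no common zero and $\tau$ has no zero in $\cZ$. By
Lemma \ref{le5.4}(3), $W_1$ is then nonzero at the zeros of $\tau$. By
Lemma \ref{le5.4}(1), $\tau$ divides $G$ for every $\theta\in\cA$. Thus
$\cA=\cA_0$ and $N=N_0$.

\emph{There is no base point outside $\cZ$.} The Casorati determinant $w$ of
$r_j$ and $s_j$ is a nonzero Laurent polynomial of bounded degree. It satisfies
$A(y)w(y)=A(1/y)w(y/q)$, with the parameters exchanged for type $b$. For
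$y\notin\cZ$ we have $w(y/q)\ne0$, since a zero would propagate to more zeros
than $w$ has. So we can choose the $\psi_j$ with $\psi_j(y/q)=0$ and
$\psi_j(y)=1$. The recurrence shows that $\psi_j(q^iy)$ is then a polynomial of
exact degree $i$ in $x_j$, the same for all $j$. Hence $W(y)\ne0$.

It remains to show that the polynomial $\tau_s$, which corresponds to $p_j=s_j$,
has no zero in $\cZ$.

In situation (a), the $s_j$ of type $e$ have degrees $0,\dots,m_e-1$. By
Lemma \ref{le3.1}, $\tau_s$ is a nonzero constant.

In situation (b), take $\ta$ and $\tb$ as the free parameters, and let
$\tb\to\infty$ with $\ta$ fixed. In \eqref{5.1}, the factor
$(q^{-i},q^{i+2}/a^2;q)_h$ is a polynomial of exact degree $h$ in $x_j$. For
$h<m$ these factors form an invertible matrix, which does not depend on $\tb$.
The denominator of the $h$-th term grows like $\tb^h$. So the span of the $s_j$
has a basis which tends to $(\ta y,\ta/y;q)_h$, $0\le h<m$, and a multiple of
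$\tau_s$ tends to a nonzero constant. Thus the value of $\tau_s$ at a point of
$\cZ$ which does not depend on $\tb$ is a nonzero rational function of
$(\ta,\tb)$. Exchanging $(\ta,\td)$ with $(\tb,\tc)$ gives the same conclusion
for the other points of $\cZ$.

In situation (c), let $q\to1$. We have $\ta,\td\to1$ and $\tb,\tc\to-1$, so the
points of $\cZ$ tend to $\pm1$. By \eqref{5.1}, $s_j$ tends to a polynomial whose
$h$-th Taylor coefficient at $\Lambda=2$, for $h<\alpha$, is
\[
\prod_{r=0}^{h-1}(r-i_j)(r+i_j+2-l-2\alpha),
\]
up to nonzero factors depending only on $j$ or only on $h$. This is a polynomial
of degree $h$ in $i_j(l+2\alpha-2-i_j)$, and these numbers are distinct. So the
Wronskian $w_a$ of the limits of type $a$ does not vanish at $\Lambda=2$. By
symmetry it does not vanish at $\Lambda=-2$, and the same holds for the
Wronskian $w_b$ of type $b$.

Let $\tau_\emptyset$ be the nonzero constant obtained by using the polynomials
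$1,\Lambda,\dots,\Lambda^{m_e-1}$ for each type. Expand $W$ by Laplace's rule along
the columns of type $b$. For fixed $0<y<1$ and $q$ near $1$ we have
$\phi_b(qy)/\phi_b(y)<0$, so all the terms of the expansion for
$\tau_\emptyset$ have the same sign. Hence $\tau_s/\tau_\emptyset$ is a convex
combination of products of two minors, each divided by its Vandermonde
determinant. It therefore tends to a nonzero multiple of $w_aw_b$, on an
interval and so coefficientwise. Thus $\tau_s$ has no zero in $\cZ$ for $q$ near
$1$. Its values on $\cZ$ are rational in $q^{1/2}$, so only finitely many $q$ are
exceptional.

(iii) Consider the bound states of one type, say $a$. Their degrees $n_j$ are at
least $\alpha$ and differ by less than $\alpha$. So every $k$ with
$1\le k\le\max n_j$ can be written as $k=n_j-h$ with $0\le h<\min n_i$: use the
smallest $n_j$ if $k\le\min n_i$, and the largest one otherwise. By
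Lemma \ref{le5.4}(2) and Remark \ref{re5.2}, $\tau[\psi_j\to\phi_j\Lambda^h]$ is
one of the polynomials $\tau_X$. By Lemma \ref{le3.1} its degree is
$\deg\tau-k$. Corollary \ref{co4.3} excludes the order $2k$.

(iv) Put $\mu_j=1$. Let $W(y;v)$ and $W_1(y;v)$ be the determinants formed with
$vr_j+\nu_js_j$, where $v$ is an indeterminate. Replacing $s_j$ by $r_j$ raises
the order of the pole of a Casorati determinant at $y=0$ by $n_j-i_j=l+2k_j$.
These numbers are distinct and positive. By the Newton polygon, $W(y;v)$ has $m$
roots $v_j(y)\in\C((y))$, of exact orders $l+2k_j$. In particular
$v_j(y)\ne v_i(q^{\pm1}y)$ for all $i,j$. The argument of Lemma \ref{le5.4}(3),
over the field $\C((y))$, shows that $W(y;v)$ and $W_1(y;v)$ have no common root.

The Laurent polynomial $\Pi=(\ta q^my,\ta/y;q)_{l+\alpha-1-m}$ divides
$\pi(q^iy)$ for $0\le i\le m$, and the exponents of $y$ in the quotients lie in
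$[-m,m]$. So the entries of $W(y;v/\Pi)$ and $W_1(y;v/\Pi)$ are Laurent
polynomials in $y$, with exponents of modulus at most $m+\alpha-1$. The
resultant of these two determinants with respect to $v$ is nonzero, and it has
at most $4m^2(m+\alpha-1)$ zeros in $\C^*$. Setting $v=\Pi$, we see that it is
divisible by the greatest common divisor of $W$ and $W_1$.

Now $W$ has $2\sum_jn_j$ zeros in $\C^*$, while $\nabla\theta$ has $2N$ zeros if
$\deg\theta=N$. Lemma \ref{le5.4}(1) gives
\[
2N\ge2\sum_jn_j-4m^2(m+\alpha-1)-4 .
\]
Since $m\le\alpha$ and $\sum_jn_j\ge N_0-1$, this implies (iv).
\end{proof}

\section{Weights for which the order drops}

\subsection{One bound state, and a symmetric pair}
For $m=1$ the bounds (i) and (iii) coincide. Hence, for every regular weight,
the lowest order is exactly $2(l+\alpha+k_1)$. The fourth-order equation of
\cite[Section 7.2]{HI} is the case $l=\alpha=1$.

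Now take case (II) with $b=-a$ and $c=-d$. Then $\phi_b=(-1)^\gamma$ and
$\phi_b^{-1}L\phi_b=-L$. Add two bound states at $\pm x_1$ with the same regular
weight, so that $\psi_1=p$ and $\psi_2=(-1)^\gamma p$. Inverting a $2\times2$
matrix, we find
\[
\chi_1=\phi_b\chi_2=\frac{\theta(y)-\theta(q^{-2}y)}{2p}.
\]
There is a polynomial $\theta$ of degree $n_1+1$ in $\Lambda(qy)$ for which the
numerator is $\omega p$, and it satisfies \eqref{4.4}. Together with (iii), this
gives $N=n_1+1$, whereas $N_0=2n_1+1$. So the lower bound (iii) is attained with
two bound states, for all $l,\alpha,k_1$. This is a $q$-analogue of the equation
found by Koekoek \cite{Ko} for the ultraspherical weight with two equal masses.

\subsection{Bound states with a common zero}
For $m\ge2$ the order can drop without any symmetry. Let $y_*\in\C^*$ satisfy
$y_*^2\notin q^\Z$, and $y_*\notin t^{\pm1}q^\Z$ for all the dual parameters $t$.

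\begin{proposition}
In case {\rm(I)} or {\rm(II)}, choose the weights so that every $p_j$ vanishes at
$y_*$. Then $N\le N_0-\lfloor m^2/4\rfloor$.
\end{proposition}

\begin{proof}
We may assume that $m\ge2$. Consider the rows $w_n=(\psi_j(q^ny))_j$ near
$y=y_*$. At $y_*$ we have $w_0=0$, and no entry of $w_1$ vanishes, since $p_j$ has
only finitely many zeros. By the recurrence, the $j$-th entry of $w_n$ is that of
$w_1$ times a polynomial of degree $|n|-1$ in $x_j$. So at $y_*$, for $n\le m$,
the rows $w_1,\dots,w_n$ and the rows $w_{-1},\dots,w_{-n}$ are bases of the same
space.

Let $0\le i\le i'$ and $i+i'=m-1$. Both $W(q^{-i}y)$ and $W(q^{-i'}y)$ contain the
rows $w_{-i},\dots,w_i$. By the same constant row operations in both, we can make
the $i+1$ rows $w_{-i},\dots,w_0$ vanish at $y_*$. Hence, at the points
$q^{-i}y_*$ and $q^{-i'}y_*$, the polynomial $\tau$ vanishes to order at least
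$i+1$, and every $\tau_X$ to order at least $i$. Up to a factor independent of
$X$, the coefficient of order $i$ in $\tau_X$ is an exterior product of two
factors. The first comes from these $i+1$ rows, and it is the same at both
points. The second is the product of the other $i'$ rows, which form a basis of
the same space in both cases. So the two coefficients have a ratio independent
of $X$.

Let $R$ be a rational function of $\Lambda'$ which vanishes at infinity, and
whose only poles are at the points $y=q^{-i}y_*$, $0\le i<m$, with orders at most
$1+\min(i,m-1-i)$. These functions form a space of dimension
$\lfloor(m+1)^2/4\rfloor$. The product $G=R\tau$ is a polynomial of degree less
than $\deg\tau$, and $R\tau_X$ has only simple poles. By the above, \eqref{4.6}
imposes at most $\lceil m/2\rceil$ linear conditions on $R$. This leaves a space
of dimension at least $\lfloor m^2/4\rfloor$. It contains a nonzero $G$ of degree
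at most $\deg\tau-\lfloor m^2/4\rfloor$.
\end{proof}

For example, take case (I) with $l=1$, $\alpha=m=2$, and $b,c\notin\{a/q,q^2/a\}$.
The lowest order is $10$ for generic weights. For regular weights it is at least
$8$, and it equals $8$ when $p_1$ and $p_2$ have a common zero $y_*$ as above.

\end{document}
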